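\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{The contraction ratio of a finite subdivision rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Floyd, Parry and Pilgrim showed that a finite subdivision rule on the
2-sphere is contracting exactly when the virtual endomorphism of its
orbifold fundamental group is contracting. We give a short proof. It
expresses the contraction ratio in terms of edge-crossing numbers of curves,
and both implications are read off from the resulting formula.
\end{abstract}

\maketitle
\tableofcontents

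\section{Introduction}\label{sec:intro}

Expansion of a dynamical system can often be recognized in algebraic or in
combinatorial data. For a Thurston map $f$, the algebraic datum is the
virtual endomorphism $\phi$ of the orbifold fundamental group, which records
how loops lift. Its contraction ratio $\rho_\phi$ is the exponential rate at
which lifting changes the lengths of long words \cite{N}. If $f$ is the
subdivision map of a finite subdivision rule $\cR$ \cite{CFP}, then there is
a combinatorial datum as well, a nested sequence of tilings of the sphere.

Cannon, Floyd, Parry and Pilgrim \cite{CFPP} proved that $\phi$ is
contracting if $\cR$ has bounded valence and mesh approaching 0
combinatorially. For maps without periodic critical points, Ha\"issinsky and
Pilgrim \cite{HP} showed that $\phi$ is contracting exactly when $f$ is
equivalent to an expanding map. Floyd, Parry and Pilgrim
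\cite[Theorem 6.5]{FPP} then found the condition on an arbitrary $\cR$ which
corresponds to contraction of $\phi$. They call $\cR$ \emph{contracting} if,
at some level, every sufficiently long geodesic chain of tiles is cut by a
new edge. Later criteria, for maps not doubly covered by torus
endomorphisms, involve Levy cycles; see Bartholdi and Dudko \cite{BD} and
Park \cite{P}. None of these results is used below.

The purpose of this paper is to give a simpler proof of the theorem of Floyd,
Parry and Pilgrim. Write $|\gamma|$ for the least number of level 0 edges
crossed by a curve in the orbifold homotopy class of $\gamma$. Let $w_n(m)$
be the largest value of $|\gamma|$ among curves which cross at most $m$ edges
of level $n$.\medskip

\noindent{\bf Theorem \ref{thm:main}:} {\em If the Thurston map $f$ is
Thurston equivalent to the subdivision map of $\cR$, then
\[
\rho_\phi=\inf_{m,n\ge1}\Bigl(\frac{w_n(m)}{m}\Bigr)^{1/n}.
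\]
This number is less than $1$ when $\cR$ is contracting and equals $1$
otherwise. In particular, contraction of $\phi$ is equivalent to contraction
of $\cR$.}\medskip

The last two sentences are \cite[Theorem 6.5]{FPP}. We have not seen the
formula elsewhere.

The proof in \cite{FPP} treats the two implications separately. It lifts
$f^{-1}$ to the orbifold universal cover, enlarged by cusps, and establishes
a functional equation and a four-part lemma for the lift. For one
implication, closed geodesics are extracted by pigeonhole arguments, the
basepoint is adapted to them, and another theorem supplies $\rho_\phi\le1$.
For the other, a large-scale estimate is iterated by means of the functional
equation. Our proof takes place on the sphere and has no cases. The function
$w_n(m)$ is subadditive in $m$ and submultiplicative in the pair $(m,n)$, so
Fekete's lemma does all the iterating. Closed geodesics are not needed: any
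curve can be closed up at a cost which depends only on $n$, and this cost
disappears as $m\to\infty$.

Two ingredients come from \cite{FPP}: that lifting does not increase
$|\gamma|$ (Lemma 6.1 there), and the device of cutting a long curve into
blocks (Lemma 6.6 there). Crossing numbers and their monotonicity under
subdivision are also used by Park \cite[\S2]{P}. Obtaining an asymptotic
rate from submultiplicativity is a familiar method in this subject; compare
\cite[\S2.11]{N} and the asymptotic energies of D.~Thurston \cite{T}. For
groups already known to be contracting, Nekrashevych \cite{N2} has described
the contraction ratio by paths in Schreier graphs.

The paper is organized as follows.

\S\ref{sec:defns} sets up tilings and crossing numbers.

\S\ref{sec:endo} recalls the virtual endomorphism.

\S\ref{sec:fsr} recalls what it means for $\cR$ to be contracting and
derives the properties of $w_n(m)$.

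\S\ref{sec:thms} proves Theorem~\ref{thm:main}. The linear bound on word
lengths of \cite[Theorem 6.2]{FPP} is recovered as a by-product.

\section{Basic definitions}\label{sec:defns}

\emph{Thurston maps.} A \emph{Thurston map} is an orientation-preserving
branched covering $f\colon S^2\to S^2$ whose postcritical set $P$, the union
of the forward orbits of the critical values, is finite. Thurston maps $f$
and $f'$ are \emph{Thurston equivalent} if $h_0\circ f=f'\circ h_1$ for
orientation-preserving homeomorphisms $h_0,h_1\colon(S^2,P)\to(S^2,P')$
which are isotopic rel $P$.

\emph{Finite subdivision rules.} To say that $f$ is the subdivision map of a
\emph{finite subdivision rule} $\cR$ is to give a finite CW structure on
$S^2$, together with a subdivision of it, such that $f$ takes each open cell
of the subdivision homeomorphically to an open cell of the original. The
closed 2-cells are called \emph{tiles}. Each is the image of a polygon, its
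\emph{tile type}, under a map which is a homeomorphism on every open cell.
Pulling back the original structure by $f^n$ gives the cells of \emph{level}
$n$. If $V_n$ and $E_n$ are the vertex set and the 1-skeleton of level $n$,
then
\[
P\subseteq V_0,\qquad V_n=f^{-n}(V_0)\subseteq V_{n+1},\qquad
E_n=f^{-n}(E_0)\subseteq E_{n+1}.
\]

\emph{Crossing numbers.} Call a curve $\gamma$ \emph{$n$-generic} if it
avoids $V_n$, has its endpoints off $E_n$, and meets $E_n$ finitely many
times, always transversely. Let $c_n(\gamma)$ be the number of these
crossings. The notation $c_n(\gamma)$ will always imply that $\gamma$ is
$n$-generic. The crossings cut $\gamma$ into $c_n(\gamma)+1$
\emph{segments}, which form its \emph{level $n$ decomposition}. An
$n$-generic curve is $0$-generic, and $\gamma$ is $(n+k)$-generic exactly
when $f^n\circ\gamma$ is $k$-generic. Moreover,
\begin{equation}\label{eq:cross}
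c_0(\gamma)\le c_n(\gamma),\qquad c_{n+k}(\gamma)=c_k(f^n\circ\gamma).
\end{equation}
Let $K_n+1$ be the number of level $n$ tiles. Since $S^2\setminus V_n$ is
connected, any two points off $E_n$ are joined by a curve with $c_n\le K_n$.

\emph{Fekete's lemma} \cite{F}. If $u_m\ge0$ and $u_{m+m'}\le u_m+u_{m'}$
for all $m,m'\ge1$, then $u_m/m$ converges to $\inf_m u_m/m$. In
multiplicative form, if $v_n\ge0$ and $v_{n+k}\le v_nv_k$ for all
$n,k\ge1$, then $v_n^{1/n}$ converges to $\inf_n v_n^{1/n}$.

\section{The virtual endomorphism}\label{sec:endo}

The material in this section is standard. Curves are concatenated from left
to right.

\emph{The group $G$.} For $x\in S^2$ put
$\nu(x)=\lcm\{\deg_y(f^n):n\ge0,\ f^n(y)=x\}$, which may be $\infty$. If
$x\in P$ and $\nu(x)<\infty$, then a \emph{lasso} at $x$ is a loop which
travels to a small circle about $x$, goes around it a multiple of $\nu(x)$
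times, and retraces its way back. For curves in $S^2\setminus P$, write
$\gamma\simeq\gamma'$ if one is obtained from the other by homotopies in
$S^2\setminus P$ rel endpoints and by inserting or deleting lassos. The
classes $[\gamma]$ of loops at a basepoint $p\notin P$ form the
\emph{orbifold fundamental group} $G$.

If $\gamma\simeq\gamma'$, then their $f^n$-lifts from a common initial point
are again related by $\simeq$. Indeed, homotopies lift. Also
$\nu(y)\deg_y(f^n)$ divides $\nu(x)$ when $f^n(y)=x$, so a lasso lifts to a
lasso or to a null-homotopic loop.

\emph{The map $\phi$ and its iterates.} Choose $q\in f^{-1}(p)$ and a curve
$\beta$ in $S^2\setminus P$ from $p$ to $q$. The \emph{virtual
endomorphism} $\phi$ sends $[f\circ\alpha]$ to $[\beta\alpha\beta^{-1}]$,
where $\alpha$ is any loop at $q$ in $S^2\setminus f^{-1}(P)$. Let
$\beta_1=\beta$, and let $\beta_{i+1}$ be the $f$-lift of $\beta_i$ which
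starts where $\beta_i$ ends. Then $\tau_n=\beta_1\cdots\beta_n$ runs from
$p$ to a point $q_n\in f^{-n}(p)$. By induction, $\dom\phi^n$ consists of
the classes $[f^n\circ\alpha]$ with $\alpha$ a loop at $q_n$ in
$S^2\setminus f^{-n}(P)$, and
\begin{equation}\label{eq:iterate}
\phi^n\bigl([f^n\circ\alpha]\bigr)=[\tau_n\,\alpha\,\tau_n^{-1}].
\end{equation}

\emph{The contraction ratio.} Let $\|\cdot\|$ be word length for a finite
generating set of $G$. Define
\[
\rho_\phi=\limsup_{n\to\infty}
\Biggl(\,\limsup_{\substack{g\in\dom\phi^n\\ \|g\|\to\infty}}
\frac{\|\phi^n(g)\|}{\|g\|}\Biggr)^{1/n},
\]
reading the inner limit as $0$ if $G$ is finite. Replacing $\|\cdot\|$ by a
function which agrees with it up to a bounded factor changes the inner limit
by a factor bounded independently of $n$. So it does not change $\rho_\phi$.

We call $\phi$ \emph{contracting} if $\rho_\phi<1$. This agrees with the
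definition by nuclei: a level-transitive self-similar action of a finitely
generated group has a finite nucleus if and only if its virtual endomorphism
has contraction ratio less than 1 \cite[Proposition 2.11.11]{N}. Level
transitivity holds here because $S^2\setminus f^{-n}(P)$ is connected.

\emph{Normalization.} Passing to a Thurston equivalent map, or sliding $p$
along a curve and $q$ along its lift, conjugates $\phi$ by a group
isomorphism to another virtual endomorphism of the form just described. We
therefore assume from now on that $f$ is itself the subdivision map of $\cR$
and that $p\notin E_0$. Then $q_n\notin E_n$ for every $n$. The choices of
$q$ and $\beta$ remain arbitrary.

\section{Contracting finite subdivision rules}\label{sec:fsr}

\emph{Length.} For a curve $\gamma$ in $S^2\setminus P$ with endpoints off
$E_0$, set
\[
|\gamma|=\min\{c_0(\gamma'):\gamma'\simeq\gamma\}.
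\]
Clearly $|\gamma^{-1}|=|\gamma|$ and $|\gamma\delta|\le|\gamma|+|\delta|$. A
\emph{geodesic} is a curve with $c_0(\gamma)=|\gamma|$. Every class contains
one, and $0$-generic subcurves of geodesics are geodesics.

On $G$ this length is comparable to word length. To see this, choose for
each level 0 tile $t$ a curve $\delta_t$ from $p$ into the open tile with
$c_0(\delta_t)\le K_0$, taking the constant curve for the tile containing
$p$. For each level 0 edge $e$, with tiles $t$ and $t'$ on its two sides,
let $s_e\in G$ be the class of a loop which follows $\delta_t$, crosses $e$
once, and returns along $\delta_{t'}$. Open tiles are simply connected, so
the class of a loop at $p$ with $m$ crossings is a product of $m$ elements
$s_e^{\pm1}$. Hence the $s_e$ generate $G$, and for these generators
\begin{equation}\label{eq:word}
\|g\|\le|g|\le a\|g\|,\qquad\text{where } a=2K_0+1.
\end{equation}

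\emph{Contraction.} Following \cite[\S5]{FPP}, we call $\cR$
\emph{contracting} if there are $M,n\ge1$ such that no geodesic with more
than $M$ segments has the same decomposition at level $n$ as at level $0$.
\medskip

\noindent{\bf Remarks:} The wording in \cite{FPP} differs in three
inessential ways.
\begin{enumerate}
\item There length is measured in the orbifold universal cover, by the fat
path pseudometric $d_0$. Between points of open tiles, $d_0$ is distance in
the graph dual to the lifted tiling, so $|\gamma|$ is the $d_0$-distance
between the ends of a lift of $\gamma$. There, as here, a geodesic with
$m+1$ segments has length $m$.
\item There the geodesic is required to be \emph{taut}: it is transverse to
the edges, and no segment enters and leaves its tile through the same side
of the tile type. This is automatic, since pushing such a segment across
that side would remove two crossings.
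\item There a curve may end in an open edge. Trimming its ends loses at most
two segments, which affects only the value of $M$.
\end{enumerate}

\emph{The function $w_n$.} For integers $m,n\ge0$ define
\[
w_n(m)=\max\{|\gamma|:c_n(\gamma)\le m\}.
\]
This is nondecreasing in $m$. Because
$|\gamma|\le c_0(\gamma)\le c_n(\gamma)$, we have
\begin{equation}\label{eq:trivial}
0\le w_n(m)\le m.
\end{equation}
Contraction says that the second inequality is sometimes strict.

\begin{lemma}\label{lemma:defn}
The rule $\cR$ is contracting if and only if $w_n(M)<M$ for some $M,n\ge1$.
\end{lemma}

\begin{proof}
We have $w_n(M)=M$ exactly when some curve satisfies
$|\gamma|=c_0(\gamma)=c_n(\gamma)=M$. Such a curve is the same thing as a
geodesic with $M+1$ segments whose level 0 and level $n$ decompositions
agree. Any longer geodesic with this property has a subcurve of this kind.
So $M$ and $n$ satisfy the definition of contraction exactly when
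$w_n(M)<M$.
\end{proof}

\begin{lemma}\label{lemma:w}
The following hold for all integers $m,m',n,k\ge0$.
\begin{enumerate}
\item $w_n(m+m')\le w_n(m)+w_n(m')$.
\item $|\alpha|\le w_n(|f^n\circ\alpha|)$ for every curve $\alpha$ in
$S^2\setminus f^{-n}(P)$ with endpoints off $E_n$.
\item $w_{n+k}(mm')\le w_n(m)\,w_k(m')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For statement 1, cut a curve with $c_n\le m+m'$ into a piece with $c_n\le m$
and a piece with $c_n\le m'$.

For statement 2, take a geodesic $\eta\simeq f^n\circ\alpha$ and let
$\alpha'$ be its $f^n$-lift from the initial point of $\alpha$. Then
$\alpha'\simeq\alpha$, and $c_n(\alpha')=c_0(\eta)=|f^n\circ\alpha|$.

For statement 3, suppose that $c_{n+k}(\alpha)\le mm'$. By \eqref{eq:cross}
and statement 1, $|f^n\circ\alpha|\le w_k(mm')\le m\,w_k(m')$. Statements 2
and 1 now give
\[
|\alpha|\le w_n\bigl(m\,w_k(m')\bigr)\le w_n(m)\,w_k(m').\qedhere
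\]
\end{proof}

\section{The contraction theorems}\label{sec:thms}

Put $\lambda_n=\inf_{m\ge1}w_n(m)/m$. By statement 1 of Lemma~\ref{lemma:w}
and Fekete's lemma, $w_n(m)/m\to\lambda_n$ as $m\to\infty$. We first
identify $\lambda_n$ with the inner limit in the definition of $\rho_\phi$.

\begin{prop}\label{prop:inner}
For every $n\ge1$,
\[
\limsup_{\substack{g\in\dom\phi^n\\ |g|\to\infty}}
\frac{|\phi^n(g)|}{|g|}=\lambda_n.
\]
\end{prop}

\begin{proof}
Write $g\in\dom\phi^n$ as $[f^n\circ\alpha]$, with $\alpha$ a loop at $q_n$.
By \eqref{eq:iterate}, $|\phi^n(g)|$ differs from $|\alpha|$ by at most
$2|\tau_n|$. So statement 2 of Lemma~\ref{lemma:w} gives
\begin{equation}\label{eq:upper}
|\phi^n(g)|\le w_n(|g|)+2|\tau_n|,
\end{equation}
and the limit superior is at most $\lambda_n$.

For the opposite inequality we may suppose that $\lambda_n>0$. Given
$m\ge1$, take a curve $\gamma$ with $c_n(\gamma)\le m$ and
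$|\gamma|=w_n(m)\ge\lambda_nm$. Join both of its ends to $q_n$ by curves
with $c_n\le K_n$. The result is a loop $\alpha$ at $q_n$ with
$c_n(\alpha)\le m+2K_n$ and $|\alpha|\ge\lambda_nm-2K_n$. Thus
$g_m=[f^n\circ\alpha]$ lies in $\dom\phi^n$ and satisfies
\[
|g_m|\le m+2K_n,\qquad |\phi^n(g_m)|\ge\lambda_nm-2K_n-2|\tau_n|.
\]
Let $m\to\infty$. The second inequality and \eqref{eq:upper} force
$|g_m|\to\infty$, and the two inequalities together give
$\liminf_m|\phi^n(g_m)|/|g_m|\ge\lambda_n$.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that the Thurston map $f$ is Thurston equivalent to the subdivision
map of a finite subdivision rule $\cR$, and let $\phi$ be its virtual
endomorphism. Then
\[
\rho_\phi=\inf_{m,n\ge1}\Bigl(\frac{w_n(m)}{m}\Bigr)^{1/n}.
\]
This number is less than $1$ when $\cR$ is contracting and equals $1$
otherwise. In particular, contraction of $\phi$ is equivalent to contraction
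of $\cR$.
\end{thm}

\begin{proof}
Normalize as in \S\ref{sec:endo}. By \eqref{eq:word} we may compute
$\rho_\phi$ with $|\cdot|$ in place of $\|\cdot\|$, so
$\rho_\phi=\limsup_n\lambda_n^{1/n}$ by Proposition~\ref{prop:inner}.
Dividing statement 3 of Lemma~\ref{lemma:w} by $mm'$ and taking infima gives
$\lambda_{n+k}\le\lambda_n\lambda_k$. Fekete's lemma then yields
$\rho_\phi=\inf_n\lambda_n^{1/n}$, which is the formula.

Every term of the infimum is at most 1 by \eqref{eq:trivial}. By
Lemma~\ref{lemma:defn}, some term is less than 1 exactly when $\cR$ is
contracting.
\end{proof}

Inequality \eqref{eq:upper} also contains the other contraction theorem of
Floyd, Parry and Pilgrim.

\begin{thm}[{\cite[Theorem 6.2]{FPP}}]\label{thm:linear}
For $f$ and $\cR$ as in Theorem~\ref{thm:main}, one can choose $\phi$, a
finite generating set of $G$, and integers $a,b\ge0$ so that
\[
\|\phi^n(g)\|\le a\|g\|+bn\qquad\text{for all $n\ge0$ and $g\in\dom\phi^n$.}
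\]
One can arrange $a=1$ if level $0$ has a single tile, and $b=0$ if some level
$0$ tile is the image of one of its own level $1$ subtiles.
\end{thm}

\begin{proof}
Each $\beta_i$ is a lift of $\beta$, so $|\beta_i|\le|\beta|$ by statement 2
of Lemma~\ref{lemma:w} and \eqref{eq:trivial}. Hence $|\tau_n|\le n|\beta|$.
Now \eqref{eq:word}, \eqref{eq:trivial} and \eqref{eq:upper} give the
inequality with $a=2K_0+1$ and $b=2|\beta|$. If there is a single tile, then
$K_0=0$. If a tile is the image of one of its subtiles, choose $p$, $q$ and
$\beta$ in that open tile; then $|\beta|=0$.
\end{proof}

\begin{ex}
Let $S^2$ be the quotient of $\mathbb R^2$ by the maps $z\mapsto\pm z+z_0$
with $z_0\in2\mathbb Z^2$, tiled by the images of the unit squares of the
integer grid. Let $f$ be induced by $(x,y)\mapsto(ux,vy)$, where
$u\ge v\ge2$ are integers. The level $n$ tiles lift to $u^{-n}\times v^{-n}$
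rectangles. A curve whose lift crosses $i$ vertical and $j$ horizontal lines
of level $n$ has length at most $\lceil i/u^n\rceil+\lceil j/v^n\rceil$.
Together with the example of a vertical segment, this shows that
$m/v^n\le w_n(m)\le m/v^n+2$. Theorem~\ref{thm:main} gives $\rho_\phi=1/v$,
in agreement with the action of $\phi$ on translations by the matrix
$\operatorname{diag}(1/u,1/v)$.
\end{ex}

\noindent{\bf Remarks:}
\begin{enumerate}
\item If $M$ and $n$ satisfy the definition of contraction in
\S\ref{sec:fsr}, then $w_n(M)\le M-1$, and so $\rho_\phi\le(1-1/M)^{1/n}$.
\item Each $w_n(m)$ is a maximum over finitely many edge paths in the graph
dual to the level $n$ tiling. The formula thus gives arbitrarily good upper
bounds for $\rho_\phi$, each from a finite amount of data. It does not say
how large $m$ and $n$ must be in order to detect contraction.
\end{enumerate}

\end{document}
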